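# Coherent phase slips in coupled rings: from virtual to resonant transfer

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how fast a persistent current can pass coherently between two lattice rings of bosons joined by a weak link. Recent simulations of three-site rings found a collective process whose duration grows as the inverse square of the link tunnelling $t_\ell$. We derive this process from the quantum phase model and find a parametrically faster one. For any number of sites $N_s\ge3$ and any total charge, we prove that in the semiclassical limit the rings reduce to two winding qubits coupled through the charge states of the link. At generic flux the transfer rate is quadratic in the phase-slip amplitude $\nu$ of one ring, and we obtain it in closed form at finite link strength. When the winding energy is resonant with an excitation of the link, the rate becomes linear in $\nu$ and the fidelity still tends to one. The tunnelling exponent of the transfer time is therefore halved. At commensurate filling and for a weak link, the time scales as $t_\ell^{-1}$ instead of $t_\ell^{-2}$. Number fluctuations stay bounded, there is no mean transfer of atoms, and a Bell state of the currents can be produced on the same short time scale. The transfer fidelities carry over to the Bose–Hubbard model at large filling.

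## 1. Introduction

A superfluid on a ring carries an integer winding number, which changes only through a phase slip. Phase slips that occur by quantum tunnelling can mix states of different winding coherently [1,2]. Ultracold atoms offer a setting in which such states can be prepared and read out [3], and the transfer of a winding number from one ring to another is an elementary operation for circuits built from them.

Circulation transfer has been described at the mean-field level [4], and gates between ring qubits have been proposed from effective actions [5]. Pérez-Obiol, Polo and Amico [6] demonstrated coherent transfer in the Bose–Hubbard model with few atoms. For impenetrable bosons they found a period proportional to $t_\ell^{-2}$ for even particle number and to $t_\ell^{-1}$ for odd particle number.

The closest work is that of Perez-Obiol, Boshier, Amico and Polo [7], who treated large fillings and separated two mechanisms. In the first, nearly free atoms tunnel independently. The period is proportional to $t_\ell^{-1}$, but number fluctuations are extensive and interactions stop the transfer. In the second, two collective current states hybridize. Fluctuations are then of order one, but the period is proportional to $t_\ell^{-2}$. The evidence for this mechanism comes from simulations of small rings, and no expression for its rate was obtained. This leaves open what sets the rate, and whether collective transfer has to be a second-order process.

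Our answer uses two known ideas. First, phase slips on different bonds interfere with a phase set by the charge, which is the Aharonov–Casher effect [8–11]. In a uniform lattice ring, this makes the two winding states mix only at commensurate filling [12,13]. The effect has also been proposed as a way to couple qubits [14]. Second, qubits can exchange an excitation through a common mode, either virtually [15] or resonantly [16]. Flux exchange through a shared fluxoid constraint, a different coupling, was recently proposed in Ref. [17].

We show that in two linked rings the relative charge is such a common mode, and that Aharonov–Casher interference couples it to both winding numbers. We derive the coupling from the full phase model, with errors smaller than the exponentially small amplitudes involved. This gives the rate of the process of Ref. [7], together with a resonant process that is both collective and of first order.

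## 2. Physical picture

Near half a flux quantum, a ring has two low-lying winding states, $w=0$ and $w=1$. A phase slip between them can cross any of the $N_s$ bonds. The $N_s$ amplitudes add if the number of atoms is a multiple of $N_s$, and cancel otherwise.

The link makes the atom number of each ring fluctuate. A phase slip acts only on the commensurate part of the charge wavefunction, so it can leave the link in an excited state. The left ring can thus lose its winding while exciting the link, and the right ring can gain a winding while absorbing that excitation.

At generic flux the intermediate state is virtual, and both slips must occur in one second-order event. At the flux where the winding energy equals the excitation energy of the link, the two slips occur in sequence, each at first order.

## 3. Models and observables

### 3.1 Bose–Hubbard and quantum phase models

We use the Bose–Hubbard model of Ref. [7]. It has two rings $\alpha=L,R$ with $N_s\ge3$ sites each, hopping $t$, interaction $U$, fluxes $\Omega_\alpha$, and tunnelling $t_\ell$ between the sites $j=0$. The number of atoms is $2N_s\rho+Q$, with $\rho$ and $Q$ integers. We set $\hbar=\rho t=1$, so that $U$ stands for $U/(\rho t)$ and the link amplitude is $g=t_\ell/t$.

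At large filling the model becomes the quantum phase model

$$
H=\sum_{\alpha,j}\Big[\frac U2 n_{\alpha,j}^2-2\cos\Big(\phi_{\alpha,j+1}-\phi_{\alpha,j}-\frac{2\pi\Omega_\alpha}{N_s}\Big)\Big]-2g\cos(\phi_{R,0}-\phi_{L,0}),
\tag{1}
$$

where $n_{\alpha,j}=i\partial/\partial\phi_{\alpha,j}$. The ring charges are $q_L=Q/2+n$ and $q_R=Q/2-n$, which defines the imbalance $n\in\mathbb Z+Q/2$. The current is $J_\alpha=-(N_s/2\pi)\,\partial H/\partial\Omega_\alpha$. As in Ref. [7], the accessible entanglement is the left–right entropy at fixed $n$, averaged over $n$.

### 3.2 Energy scales

The charging energy and the classical energy difference between windings 1 and 0 are

$$
E_C=\frac U{N_s},\qquad 
\delta_\alpha=4N_s\sin\frac\pi{N_s}\,\sin\frac{\pi(1-2\Omega_\alpha)}{N_s}.
\tag{2}
$$

We define the phase-slip amplitude $\nu$ as half the lowest gap of one isolated ring at zero charge and $\Omega=1/2$. For small $U$ it satisfies $e^{-C/\sqrt U}\le\nu\le e^{-c/\sqrt U}$, with constants $C,c>0$ (Appendix A). We write $\eta=2\nu/U$.

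The *semiclassical limit* is $U\to0$ with $N_s$, $Q$ and $\kappa=g/E_C>0$ fixed, and with $\Omega_\alpha-1/2=O(U)$. No expansion in $\kappa$ is made.

The link is described by the Cooper-pair-box Hamiltonian

$$
H_C=E_Cn^2-g\sum_n\big(|n+1\rangle\langle n|+\text{h.c.}\big).
\tag{3}
$$

Its eigenvalues $c_0<c_1<\dots$ are simple. Its real eigenvectors obey $\chi_k(-n)=(-1)^k\chi_k(n)$ and $\chi_0(n)>0$. We put $\omega_k=c_k-c_0$.

### 3.3 Quench protocol

We prepare the ground state at $\Omega_R=\Omega_q<1/2$ and $\Omega_L=1-\Omega_q$. At time $\tau=0$ we set $\Omega_L=\Omega_q$, so that $\delta_L=\delta_R\equiv\delta>0$. Unlike in Ref. [7], the link is already on during the preparation.

## 4. Persistent current transfer

### 4.1 Effective Hamiltonian

Appendix A constructs orthonormal states $|w_L,w_R;n\rangle$ from the two lowest states of each ring at half flux. Let $P$ project onto their span, and let $P^\perp=1-P$. The low-lying eigenvalues of $H$ are exactly the numbers $z$ that are eigenvalues of the Feshbach operator

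$$
H_F(z)=PHP-PHP^\perp(P^\perp HP^\perp-z)^{-1}P^\perp HP .
$$

We compare this operator with

$$
H_{\rm eff}=H_C+\delta_Lw_L+\delta_Rw_R-\nu\big(\mathcal P_L\sigma^x_L+\mathcal P_R\sigma^x_R\big).
\tag{4}
$$

Here $\sigma_\alpha^x$ flips $w_\alpha$. The Aharonov–Casher factor is $\mathcal P_\alpha=(-1)^{(N_s-1)q_\alpha/N_s}$ if $N_s$ divides $q_\alpha$, and zero otherwise.

**Theorem 1.** *Fix $B>0$ and drop an additive constant from $H$. In the semiclassical limit, the block of $H_F(z)-H_{\rm eff}$ between winding configurations that differ in $d$ rings has norm $o(U\eta^d)$, for $d=0,1,2$. This holds uniformly for $|z|,|\delta_L|,|\delta_R|\le BU$.*

The proof is in Appendix B. The errors are $o(\nu)$ for one phase slip and $o(\nu^2/U)$ for two, so they are smaller than both transfer rates found below.

We write $|w_Lw_R,k\rangle$ for the state with the link in $\chi_k$, and define

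$$
M_k=\langle\chi_k|\mathcal P_L|\chi_0\rangle=(-1)^k\langle\chi_k|\mathcal P_R|\chi_0\rangle .
\tag{5}
$$

The sum $\sum_{k\ge1}M_k^2$ is the variance of $\mathcal P_L$ in $\chi_0$. It is positive because $\chi_0$ vanishes nowhere. Hence, for every $N_s$, $Q$ and $\kappa$, at least one $M_k$ with $k\ge1$ is nonzero.

### 4.2 Virtual transfer

**Theorem 2.** *Keep $\delta/E_C$ fixed, with $\delta\ne\omega_k$ for all $k$, and suppose that*

$$
\Gamma_2=2\nu^2\sum_{k\ge1}\frac{(-1)^kM_k^2\,\omega_k}{\delta^2-\omega_k^2}
\tag{6}
$$

*is nonzero. In the semiclassical limit the state after the quench is, up to a global phase,*

$$
|\Psi(\tau)\rangle=\cos(\Gamma_2\tau)|10,0\rangle-i\sin(\Gamma_2\tau)|01,0\rangle+o(1),
$$

*in norm and uniformly on bounded intervals of $|\Gamma_2|\tau$.*

The sum in Eq. (6) is a nonzero meromorphic function of $\delta$, so the hypotheses exclude only isolated values of $\delta/E_C$. The transfer time is $\tau_2=\pi/(2|\Gamma_2|)$.

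The simulations of Ref. [7] have commensurate filling, $Q=0$. In that case, for small $\kappa$,

$$
\chi_0\simeq|0\rangle+\kappa(|1\rangle+|{-1}\rangle),\qquad
\chi_2\simeq\tfrac1{\sqrt2}(|1\rangle+|{-1}\rangle)-\sqrt2\,\kappa|0\rangle .
$$

Thus $M_2\simeq-\sqrt2\kappa$ and $\omega_2\simeq E_C$, and the remaining terms are of higher order. For $\delta$ away from the charging energies $j^2E_C$,

$$
\tau_2\simeq\frac{\pi E_C\,|\delta^2-E_C^2|}{8\nu^2g^2}.
\tag{7}
$$

This is the inverse-square law of Ref. [7], now with its coefficient.

### 4.3 Resonant transfer

The poles of Eq. (6) signal a different regime.

**Theorem 3.** *Choose $k\ge1$ with $M_k\ne0$, and put $\Gamma_1=\sqrt2\,\nu M_k$. In the semiclassical limit there is a flux $\Omega_q$, with $\delta=\omega_k+o(U)$, at which, up to a global phase,*

$$
|\Psi(\tau)\rangle=\cos^2\frac{\Gamma_1\tau}2\,|10,0\rangle-(-1)^k\sin^2\frac{\Gamma_1\tau}2\,|01,0\rangle+\frac i{\sqrt2}\sin(\Gamma_1\tau)\,|00,k\rangle+o(1),
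\tag{8}
$$

*in norm and uniformly on bounded intervals of $|\Gamma_1|\tau$. The circulation is transferred with fidelity tending to one at*

$$
\tau_1=\frac{\pi}{\sqrt2\,\nu|M_k|}.
\tag{9}
$$

*At a second flux, also with $\delta=\omega_k+o(U)$, the state at time $\sqrt3\,\tau_1/2$ tends to the Bell state $\big(|10,0\rangle+i(-1)^k|01,0\rangle\big)/\sqrt2$.*

Theorems 2 and 3 are proved in Appendix C. The link returns to its ground state at the end of both operations. The Bell state is a Bell state within every number sector, so it carries one full bit of accessible entanglement.

For $Q=0$, $k=2$ and small $\kappa$, Eq. (9) gives

$$
\tau_1\simeq\frac{\pi E_C}{2\nu g}.
\tag{10}
$$

A collective transfer with an even number of atoms can therefore be of first order in $t_\ell$.

### 4.4 Comparison of the two regimes

In both regimes the current of a ring follows its winding number,

$$
\langle J_\alpha\rangle=2N_s\sin(\pi/N_s)\,\big(2\langle w_\alpha\rangle-1\big)+o(1).
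$$

Moreover $\langle n\rangle\to0$ and $\langle n^2\rangle=O(1)$ throughout the transfer (Appendix C). The regimes differ as follows.

| | Virtual | Resonant |
|---|---|---|
| Flux condition | $\delta\neq\omega_k$ | $\delta\simeq\omega_k$ |
| Transfer time at fixed $\kappa$ | $\propto U/\nu^2$ | $\propto1/\nu$ |
| Weak link, $Q=0$ | $\propto t_\ell^{-2}$ | $\propto t_\ell^{-1}$ |
| Time to a Bell state | $\tau_2/2$ | $\sqrt3\,\tau_1/2$ |
| Largest excitation probability of the link | $o(1)$ | $1/2$ |

The gain $\tau_2/\tau_1$ is of order $U/\nu$, which is exponentially large. Equivalently,

$$
\frac{\ln\tau_1}{\ln\tau_2}\to\frac12 .
$$

Within $H_{\rm eff}$, no control of the fluxes or the link can improve the scaling of $\tau_1$. The only term that changes $w_L$ has norm $\nu$, so the probability $y$ of $w_L=0$ obeys $|\dot y|\le2\nu\sqrt{y(1-y)}$. Complete transfer therefore takes at least $\pi/(2\nu)$. Equation (9) exceeds this bound by the factor $\sqrt2/|M_k|$, which does not depend on $U$.

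### 4.5 Beyond the semiclassical phase model

The linear scaling in $t_\ell$ also holds at finite $U$, under conditions that can be checked on a single ring. Take $Q=0$ and equal fluxes. Let $s_0$ and $s_1$ be nondegenerate eigenstates of one ring at charge zero. Let $s_+$ be a nondegenerate eigenstate at charge one. Its complex conjugate $s_-$ has charge $-1$ and the same energy. Define

$$
\mathcal F=\langle s_+|e^{-i\phi_0}|s_1\rangle\,\overline{\langle s_+|e^{-i\phi_0}|s_0\rangle}.
$$

**Proposition 4.** *Let $U>0$ be arbitrary. Suppose that $|s_1s_0\rangle$, $|s_0s_1\rangle$, $|s_+s_-\rangle$ and $|s_-s_+\rangle$ span an eigenspace of the uncoupled rings. Then, as $g\to0$ with $g\tau$ bounded,*

$$
|\langle s_0s_1|e^{-iH\tau}|s_1s_0\rangle|^2=\sin^4(g|\mathcal F|\tau)+O(g).
$$

The results also extend to the microscopic model.

**Corollary 5.** *Fix $N_s$, $Q$, $\kappa$ and $\varepsilon>0$. For every sufficiently small $U/(\rho t)$ there is a $\rho_0$ such that, for $\rho\ge\rho_0$, the Bose–Hubbard model performs the transfers of Theorems 2 and 3, and the Bell-state preparation, at the stated times with fidelity above $1-\varepsilon$.*

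Both statements are proved in Appendix D.

## 5. Experimental scales and prospects

The following estimates evaluate our formulas at parameters of Ref. [7]. They are extrapolations, because the theorems give no error bound at a specified $U$.

Take $N_s=3$, $Q=0$, $U=0.5$ and $\Omega_q=0.46$, so that $E_C=1/6$ and $\delta\simeq0.87$. Keeping only $n=0,\pm1$ gives

$$
\omega_2^2\simeq E_C^2+8g^2,\qquad M_2^2\simeq 2g^2/\omega_2^2 .
$$

Equation (6) then yields $\Gamma_2\simeq0.065\,\nu^2$ at $g=0.05$ and $\Gamma_2\simeq0.19\,\nu^2$ at $g=0.1$. The ratio, about 2.9, contains no free parameter. The periods reported in Ref. [7], 8000 and about 3000, have a ratio of about 2.7, while a pure inverse-square law would give 4.

Matching the first period gives $\nu\approx0.08$. For $g=0.1$ the resonance then lies near $\Omega_q=0.485$, with $\tau_1\approx70$, compared with the reported transfer time of about 1500. For $t/h=18.6$ Hz and $\rho=7$, values considered in Ref. [7], these times are roughly 0.08 s and 1.8 s. At this point $\nu/\delta\approx0.24$, so corrections to the fidelity need not be small.

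The resonance has a width of order $|\Gamma_1|$ in $\delta$, which corresponds to about $2\times10^{-3}$ in $\Omega_q$ for these numbers. Its position must be calibrated, since the formula $\delta=\omega_k$ is accurate only to $o(U)$. In return, Eq. (4) shows that the mismatch $|\delta_L-\delta_R|$ need only be small compared with $|\Gamma_1|$, whereas virtual transfer requires it to be small compared with $|\Gamma_2|$.

## 6. Discussion and conclusions

In the semiclassical limit, collective circulation transfer consists of one phase slip in each ring, correlated by the charge of the link. This gives the rate of the second-order process for every ring size and filling class, at finite link strength. It also shows that the second-order character is not intrinsic. Retuning the flux produces a first-order transfer that keeps the small number fluctuations and the one bit of accessible entanglement, and that halves the tunnelling exponent.

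Theorems 1–3 are asymptotic at fixed $N_s$, and we have not estimated $\rho_0$. Proposition 4 applies at $U/(\rho t)=O(1)$, but the existence of the resonance and $\mathcal F\neq0$ must then be checked separately. Decoherence is not included. Natural next steps are to quantify the fidelity at moderate $U/(\rho t)$ and to use links with different resonances to route a winding number through a network.

## Appendix A. Low-energy states of one ring

In the appendices $N=N_s$ and $h^2=U/2$, so that $\eta=\nu/h^2$. The letters $C,c$ denote positive constants independent of $h$, and $\|\cdot\|$ is the $L^2$ or operator norm.

### A.1 Charge sectors and wells

Put $x_j=\phi_j-\phi_0$ for $1\le j<N$. A state of charge $q$ has the form $e^{-iq\phi_0}F(x)$. At half flux, and up to a constant, the ring Hamiltonian acts on $F$ as $h^2q^2/N+A_q$, where

$$
A_q=h^2\Big[\sum_jD_j^2+\Big(\sum_jD_j\Big)^2\Big]+V-E,\qquad D_j=i\partial_j-\frac qN,
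$$

$$
V=2N\cos\frac\pi N-2\sum_{j=0}^{N-1}\cos y_j,\qquad y_j=\phi_{j+1}-\phi_j-\frac\pi N .
$$

The constant $E$ makes the lowest eigenvalue of $A\equiv A_0=-h^2\Delta+V-E$ vanish. Here $\Delta$ is the Laplacian of a flat metric on the torus.

The $y_j$ sum to $\pi$ modulo $2\pi$. At a global minimum of $V$ all $\sin y_j$ are equal, so $\cos y_j=\pm\gamma$ with $\gamma\ge0$. The case $\gamma=0$ gives $V>0$ and is not minimal. If one cosine equals $-\gamma<0$, vary that bond by $N-1$ and all others by $-1$. The second derivative is at most $2\gamma[(N-1)-(N-1)^2]<0$, which is impossible at a minimum. Hence all $y_j$ coincide, and the best choices are $\pm\pi/N$.

So $V\ge0$ has exactly two zeros, $x_j^w=2\pi wj/N$ with $w=0,1$, and both are nondegenerate. The reflection $x\mapsto x^1-x$ exchanges them. The lattice translation $\mathcal T$ fixes each of them.

### A.2 Standard estimates

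We use the following result [18,19]. Let a smooth potential $V\ge0$ on a compact manifold have $r$ nondegenerate zeros, permuted transitively by isometries that preserve $V$. Then the $r$ lowest eigenvalues of $-h^2\Delta+V$ are $O(h)$, lie within $e^{-c/h}$ of each other, and are at least $ch$ below the rest of the spectrum. Their eigenspace is within $o(1)$ of the span of the harmonic ground states of the wells.

The $A_q$ are the Bloch components of $A$ on the $N$-fold cover on which $e^{i\sum_jx_j/N}$ is single valued. Each $A_q$ therefore has a rank-two spectral projection $\Pi_q$ with

$$
0\le A_q\Pi_q\le e^{-c/h},\qquad A_q\Pi_q^\perp\ge ch\,\Pi_q^\perp,\qquad |e^{-sA_q}(x,y)|\le e^{-sA}(x,y).
\tag{A1}
$$

The last inequality follows from positivity of the heat kernel on the cover. The moduli of these kernels depend only on $q$ modulo $N$. Since $e^{-A}(x,y)\le e^Ee^{h^2\Delta}(x,y)\le h^{-C}$, we also have

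$$
|(e^{-sA_q}\Pi_q^\perp)(x,y)|\le h^{-C}e^{-chs}\qquad(s\ge2).
\tag{A2}
$$

Let $\psi>0$ and $\psi_-$ be the normalized real eigenfunctions with $A\psi=0$ and $A\psi_-=2\nu\psi_-$. Both are invariant under $\mathcal T$, and $f=\psi_-/\psi$ is odd under the reflection. Call a ball $|x-x^w|\le R\sqrt h$, with $R$ fixed, a *core*. By elliptic regularity, the rescaled eigenfunctions converge to Gaussians in $C^1$ on cores. We fix the sign of $\psi_-$ so that $f\to(-1)^w$ there.

Harnack's inequality [20], applied along a chain of $O(1/h)$ balls of radius $h$, gives $e^{-C/h}\le\psi\le e^{C/h}$. The identity $2\nu=h^2\int|\nabla f|^2\psi^2$ and the Poincaré inequality on the torus then give

$$
e^{-C/h}\le\nu\le e^{-c/h}.
\tag{A3}
$$

### A.3 Positive weights

Let $m=\max|f|\ge1$, and define

$$
p_w=\frac{m\psi+(-1)^w\psi_-}{\sqrt2}\ge0,\qquad v_w=p_w+\eta\psi,\qquad I=\int p_0p_1=\frac{m^2-1}2 .
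$$

The following estimate replaces any calculation of instantons.

**Lemma A1.** $I=o(\eta)$, *and hence* $m=1+o(\eta)$.

*Proof.* Let $\mathcal L=h^2\Delta+2h^2\nabla\ln\psi\cdot\nabla$, $G=m+f\ge0$ and $Y=\ln(\max\psi/\psi)\in[0,C/h]$. The eigenvalue equations give

$$
\mathcal LG=-2\nu f,\qquad \mathcal LY=E-V-h^2|\nabla\ln\psi|^2\le E-V .
$$

*Step 1: $G$ is small at one point of a core.* Fix $\varepsilon>0$, put $\beta=\varepsilon m\nu/h$, and let $y$ minimize $G+\beta Y$. At $y$ we have $0\le\mathcal L(G+\beta Y)\le2\nu m+\beta(E-V)$. Thus $V(y)\le E+2h/\varepsilon$, and $y$ lies in a core.

Comparison with a zero of $G$ gives $G(y)\le C\beta/h=C\varepsilon m\eta$. Since $\eta\to0$, we have $f(y)\le-m(1-o(1))$. So $y$ lies in a core of well 1, and $m=1+o(1)$.

*Step 2: $G=o(\eta)$ on every core of well 1.* In the variable $\xi=(x-x^1)/\sqrt h$, the nonnegative function $G/\eta$ satisfies

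$$
(\Delta_\xi+2\nabla_\xi\ln\psi\cdot\nabla_\xi)(G/\eta)=O(h).
$$

By Step 1, Harnack's inequality and interior estimates, this family is locally bounded and precompact. Every limit is a nonnegative harmonic function of an Ornstein–Uhlenbeck process. That process is recurrent, so the limit is constant. By Step 1 the constant is at most $C\varepsilon$ for every $\varepsilon$, so it is zero.

Thus $p_0=o(\eta)\psi$ on cores of well 1. By reflection, $p_1=o(\eta)\psi$ on cores of well 0. The cores therefore contribute $o(\eta)$ to $I$.

*Step 3: the region outside the cores.* Put $\ell=\ln(\max v_0/v_0)\in[0,C/h]$. Differentiation gives

$$
A(\ell v_0)=(\ell-1)Av_0+(V-E)v_0+h^2|\nabla v_0|^2/v_0 .
$$

Multiply by $p_1\ge0$, integrate, and move $A$ onto $p_1$ on the left side. Since $|Ap_1|,|Av_0|\le C\nu\psi$ and $p_1,v_0\le C\psi$, we obtain

$$
\int(V-E)v_0p_1\le C\nu/h=Ch\eta .
$$

As $E=O(h)$, this implies $\int Vp_0p_1\le Ch(I+\eta)$. Outside the cores of radius $R\sqrt h$ we have $V\ge cR^2h$. Therefore

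$$
I\le CR^{-2}(I+\eta)+o(\eta).
$$

Letting $h\to0$ and then $R\to\infty$ proves the lemma. ∎

Because $p_w$ is a combination of $\psi$ and $\psi_-$, we have for all $s\ge0$

$$
e^{-sA}p_w\le p_w+C\nu s\,\psi,\qquad e^{-sA}v_w\le(1+Csh^2)\,v_w .
\tag{A4}
$$

### A.4 Winding states

Let $\Lambda_{w,q}=\exp[-i(q/N)\sum_j(x_j-x_j^w)]$. This factor is defined near $x^w$, and globally if $N$ divides $q$.

If $N$ divides $q$, put $u_{w,q}=\Lambda_{w,q}\,(\psi+(-1)^w\psi_-)/\sqrt2$. Since $\sum_jx_j^1=\pi(N-1)$,

$$
\langle u_{1,q}|A_q|u_{0,q}\rangle=-\nu\,(-1)^{(N-1)q/N}.
\tag{A5}
$$

Otherwise, take a $\mathcal T$-invariant cutoff $0\le\theta_w\le1$ that is supported near $x^w$ and equals one in a neighbourhood of it. Put $\tilde u_{w,q}=\Lambda_{w,q}\theta_wp_w$, and let $u_{w,q}$ be the normalization of $\Pi_q\tilde u_{w,q}$. Note that $\|\Pi_q\tilde u_{w,q}\|\to1$.

The full wavefunction $e^{-iq\phi_0}\tilde u_{w,q}$ is a $\mathcal T$-invariant function times $e^{-iq\bar\phi}$, where $\bar\phi$ is the local mean of $\phi_j-2\pi wj/N$. A translation shifts $\bar\phi$ by $2\pi w/N$, so the eigenvalue of $\mathcal T$ is $e^{-2\pi iwq/N}$. The two eigenvalues differ, so $u_{0,q}$ and $u_{1,q}$ are orthogonal eigenfunctions of $A_q$. This fact and Eq. (A5) give the factor $\mathcal P_\alpha$ in Eq. (4).

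In both cases $u_{w,q}$ is within $o(1)$ in norm of $\Lambda_{w,q}$ times the harmonic ground state of well $w$, uniformly in $q$. The state $|w_L,w_R;n\rangle$ is the product of the two functions $e^{-iq_\alpha\phi_{\alpha,0}}u_{w_\alpha,q_\alpha}(x_\alpha)$.

**Lemma A2.** *Uniformly in $q$,*

$$
|u_{w,q}|\le Cv_w\qquad\text{and}\qquad|u_{w,q}|\le Cp_w+\eta\zeta,\quad\text{with }\zeta\ge0,\ \|\zeta\|=o(1).
$$

*Proof.* If $N$ divides $q$, both bounds follow from Lemma A1. Otherwise write $u=u_{w,q}$ and take $s=\sigma/h^2$, with $\sigma$ a large constant. By Eqs. (A1)–(A3),

$$
e^{-sA_q}\tilde u_{w,q}=(1+o(1))\,u+r,\qquad |r|\le\eta\psi .
$$

The left side has modulus at most $e^{-sA}p_w\le Cv_w$. This proves the first bound.

Next write $u=u'+\eta u''$, with $u'=up_w/v_w$ and $u''=u\psi/v_w$. Then $|u'|\le Cp_w$ and $|u''|\le C\psi$. Both functions have the same translation eigenvalue as $u$.

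Apply $e^{-s_0A_q}$ with $s_0=h^{-3/2}$. This multiplies $u$ by $1+o(1)$. It sends $u'$ to a function bounded by $C(p_w+\sqrt h\,\eta\psi)$, by Eq. (A4). It sends $u''$ to $O(1)\,u$ plus a remainder of norm $O(e^{-c/\sqrt h})$, because $\Pi_q$ has rank one in this translation sector. Absorbing the term $O(\eta)\,u$ into the left side gives the second bound. ∎

Together the two lemmas give

$$
\int|u_{w,q}|\,p_{1-w}=o(\eta),\qquad\int|u_{0,q}|\,|u_{1,q'}|=o(\eta),\qquad\int v_0v_1=O(\eta).
\tag{A6}
$$

## Appendix B. Proof of Theorem 1

Regard a two-ring state as a function of $(x_L,x_R)$ with values in the space $\ell^2$ of the imbalance $n$. Up to a constant,

$$
H=H_0+h^2W,\qquad H_0=E_Cn^2+A_{q_L}+A_{q_R}.
$$

The perturbation has two parts. The link is $-g$ times the sum of the two shifts of $n$, and does not act on $x$. The flux detuning is a multiplication operator, which we normalize to equal $\delta_\alpha w+O(h^4)$ at well $w$ of ring $\alpha$. Thus $W$ is bounded pointwise in $x$, with bounded gradient, uniformly in $h$. The projection $P$ acts as $\Pi_{q_L}\otimes\Pi_{q_R}$ and commutes with $H_0$.

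### B.1 The projected Hamiltonian

By Appendix A, $PH_0P$ equals $E_Cn^2-\nu\sum_\alpha\mathcal P_\alpha\sigma_\alpha^x$ up to a winding-conserving term of size $O(e^{-c/h})$.

The functions $u_{w,q}$ concentrate at $x^w$, and $\langle u_{w,q\pm1}|u_{w,q}\rangle\to1$. Hence the winding-conserving blocks of $h^2PWP$ give the remaining terms of Eq. (4), up to $o(h^2)$.

In the other blocks, each ring that changes its winding contributes a factor $o(\eta)$, by Eq. (A6). Therefore $PHP-H_{\rm eff}$ has the claimed size.

### B.2 Kernel bounds

Fix a constant $\sigma$, to be chosen below, and let $0<s\le\sigma/h^2$. Call a family of operators indexed by $q$ *tame* if the maximum over $q$ of the modulus of its kernel maps $v_w$ to at most $Cv_w$, for both $w$. Sums and products of tame families are tame.

The family $e^{-sA_q}$ is tame by Eqs. (A1) and (A4). The family $\Pi_q$ is tame by Lemma A2, Eq. (A6) and the inequality $\eta v_{1-w}\le Cv_w$. So $e^{-sA_q}\Pi_q$ and $e^{-sA_q}\Pi_q^\perp$ are tame as well.

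Put $K_s(x,y)=\max_q|(e^{-sA_q}\Pi_q^\perp)(x,y)|$. We claim that, for $s_0=h^{-3/2}\le s\le\sigma/h^2$,

$$
\langle v_{w'},K_sv_w\rangle=o(\eta^{|w-w'|}).
\tag{B1}
$$

Since $K_s\le K_{s_0}e^{-(s-s_0)A}$, Eq. (A4) reduces the claim to $s=s_0$. By Eq. (A2), $\|K_{s_0}\|=o(1)$. This settles $w=w'$. For $w\ne w'$ it settles all terms that contain $\eta\psi$.

For the remaining term, write $\Pi_q^\perp=1-\Pi_q$ to get

$$
\langle p_1,K_{s_0}p_0\rangle\le\langle p_1,e^{-s_0A}p_0\rangle+\sum_{q\bmod N}\sum_{a,b}\big|\langle u_{a,q}|e^{-s_0A_q}|u_{b,q}\rangle\big|\,\langle p_1,|u_{a,q}|\rangle\,\langle|u_{b,q}|,p_0\rangle .
$$

The first term is at most $I+C\nu s_0=o(\eta)$. Terms with $a=b$ are $o(\eta)$ by Eq. (A6). Terms with $a\ne b$ are $O(\nu s_0)=o(\eta)$. The case with 0 and 1 exchanged is identical, and Eq. (B1) follows.

### B.3 The Feshbach correction

Let $\Phi$ and $\Phi'$ be unit vectors in the blocks $\mathbf w=(w_L,w_R)$ and $\mathbf w'$ of the range of $P$, and suppose these differ in $d$ rings. By Lemma A2, their pointwise $\ell^2$ norms are bounded by $Cv_{\mathbf w}$ and $Cv_{\mathbf w'}$, where $v_{\mathbf w}=v_{w_L}\otimes v_{w_R}$.

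On the range of $P^\perp$, the operator $H_\perp=P^\perp HP^\perp$ is at least $ch$. The matrix element of $PHP-H_F(z)$ is therefore

$$
h^4\int_0^\infty ds\,e^{sz}\,\langle W\Phi',\,e^{-sH_\perp}P^\perp W\Phi\rangle .
\tag{B2}
$$

The range $s\ge\sigma/h^2$ contributes $O(h^3e^{-c\sigma/h})$. By Eq. (A3), this is $o(h^2\eta^2)$ once $\sigma$ is large enough. We fix such a $\sigma$.

For $s\le\sigma/h^2$, expand $e^{-sH_\perp}P^\perp$ in its Dyson series. The term of order $r$ contains $r$ factors $h^2W$ and $r+1$ factors

$$
e^{-s_iH_0}P^\perp=e^{-s_iE_Cn^2}\,e^{-s_iA_{q_L}}e^{-s_iA_{q_R}}\big(\Pi_{q_L}^\perp\otimes1+\Pi_{q_L}\otimes\Pi_{q_R}^\perp\big).
$$

These factors are diagonal in $n$. By Section B.2 they preserve the pointwise bound by $v_{\mathbf w}$ up to a constant, and so does $W$. The integrand is thus at most

$$
C^{r+1}h^{2r}\langle v_{\mathbf w'},v_{\mathbf w}\rangle\le C^{r+1}h^{2r}\eta^d ,
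$$

after enlarging $C$. The time variables fill a simplex of volume $(\sigma/h^2)^{r+1}/(r+1)!$, and $|e^{sz}|\le C$. The contribution to Eq. (B2) is therefore bounded by

$$
h^2\eta^d\,\frac{(C\sigma)^{r+1}}{(r+1)!}.
$$

If the time in the leftmost factor is at least $s_0$, Eq. (B1) improves the bound on the integrand by a factor $o(1)$. The part of the simplex where that time is below $s_0$ has relative volume $O((r+1)\sqrt h)$. Summing over $r$ gives $o(h^2\eta^d)$, which proves Theorem 1. ∎

The bound $H_\perp\ge ch$ also gives $\|\partial_zH_F\|=O(h^2)$. It further shows that eigenvectors of $H$ differ by $O(h)$ from the corresponding eigenvectors of $H_F$.

## Appendix C. Proofs of Theorems 2 and 3

### C.1 Initial state and resonant subspace

Before the quench $\delta_L=-\delta$ and $\delta_R=\delta$. The ground state of $H_{\rm eff}$ is then $|10,0\rangle+o(1)$, with a gap of order $U$. Since $H\ge-CU$, Theorem 1 shows that the exact ground state is also $|10,0\rangle+o(1)$. By unitarity, this error stays $o(1)$ at all times.

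Write $|1\rangle=|10,0\rangle$, $|2\rangle=|01,0\rangle$ and $|3\rangle=|00,k\rangle$. After the quench, and with the $\nu$ term omitted, the only levels of $H_{\rm eff}$ near $c_0+\delta$ are $|1\rangle$ and $|2\rangle$, together with $|3\rangle$ in the resonant case. All other levels are at a distance of order $U$. Apply a second Feshbach reduction to $H_F(z)$, onto these two or three states, for $|z-c_0-\delta|\le\varepsilon U$ with $\varepsilon$ small and fixed. Call the resulting Hermitian matrix $\mathsf h(z)$.

To track errors, let $\|X\|_*$ be the maximum over blocks of $\eta^{-d}$ times the norm of the block. The triangle inequality for $d$ gives $\|XY\|_*\le4\|X\|_*\|Y\|_*$.

For $H_{\rm eff}$, the resolvent on the eliminated levels has $\|\cdot\|_*=O(1/U)$, because its term of order $j$ in $\nu$ has norm $O((C\eta)^j/U)$ and changes at most $j$ windings. Theorem 1 says that $\|H_F-H_{\rm eff}\|_*=o(U)$. A Neumann series then shows that $\mathsf h$ differs from the matrix computed with $H_{\rm eff}$ by $o(U)$ in this norm.

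The couplings to the eliminated levels are $o(U)$, so $\|\partial_z\mathsf h\|=o(1)$. Each ordered eigenvalue of $\mathsf h(z)$ is thus a contraction in $z$. Its unique fixed point is an eigenvalue of $H$, and the eigenvectors agree up to $o(1)$.

Finally, exchanging the rings maps $|w_L,w_R;n\rangle$ to $|w_R,w_L;-n\rangle$. This gives the exact relations

$$
\mathsf h_{11}=\mathsf h_{22},\qquad \mathsf h_{12}=\mathsf h_{21},\qquad \mathsf h_{23}=(-1)^k\mathsf h_{13}.
$$

### C.2 Off resonance

The two eigenvalues solve $z_\pm=\mathsf h_{11}(z_\pm)\pm\mathsf h_{12}(z_\pm)$, and $z_\pm=c_0+\delta+o(U)$. The paths through $|00,k\rangle$ and $|11,k\rangle$ give

$$
\mathsf h_{12}(z_\pm)=\nu^2\sum_{k\ge0}(-1)^kM_k^2\Big[\frac1{\delta-\omega_k}-\frac1{\delta+\omega_k}\Big]+o(\nu^2/U)=\Gamma_2\,(1+o(1)).
$$

Since $\partial_z\mathsf h_{11}=o(1)$, we obtain $z_+-z_-=2\Gamma_2(1+o(1))$. The eigenvectors are $(|1\rangle\pm|2\rangle)/\sqrt2+o(1)$. This proves Theorem 2. ∎

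### C.3 On resonance

Now the matrix elements are

$$
\mathsf h_{11}=c_0+\delta+o(U),\quad \mathsf h_{33}=c_k+o(U),\quad \mathsf h_{13}=-\nu M_k+o(\nu),\quad \mathsf h_{12}=O(\nu^2/U).
$$

Let $z_1$ and $z_3$ be the fixed points of $\mathsf h_{11}$ and $\mathsf h_{33}$. They are continuous in $\delta$, and $z_3-z_1=\omega_k-\delta+o(U)$. Let $D$ be any fixed real multiple of $\nu$. By the intermediate value theorem there is a $\delta=\omega_k+o(U)$ with $z_3-z_1=D$. This tuning removes the diagonal errors, which may be much larger than $\nu$.

Put $|\pm\rangle=(|1\rangle\pm(-1)^k|2\rangle)/\sqrt2$. For $z=z_1+O(\nu)$,

$$
\mathsf h(z)=z_1+D\,|3\rangle\langle3|-\Gamma_1\big(|+\rangle\langle3|+|3\rangle\langle+|\big)+o(\nu).
\tag{C1}
$$

The explicit matrix has three distinct eigenvalues, with spacings of order $\nu$. Hence $H$ has three eigenvalues within $o(\nu)$ of them, with eigenvectors within $o(1)$. Equation (C1) therefore gives the exact evolution up to $o(1)$ for times $O(1/\nu)$.

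The initial state is $(|+\rangle+|-\rangle)/\sqrt2$, and $|-\rangle$ is stationary. For $D=0$, the state $|+\rangle$ evolves to $\cos(\Gamma_1\tau)|+\rangle+i\sin(\Gamma_1\tau)|3\rangle$. This gives Eq. (8).

For $D=2|\Gamma_1|/\sqrt3$, one Rabi cycle lasts

$$
\tau=\frac{2\pi}{\sqrt{D^2+4\Gamma_1^2}}=\frac{\sqrt3}2\,\tau_1
$$

and multiplies $|+\rangle$ by $-e^{-iD\tau/2}=i$. The resulting state $(i|+\rangle+|-\rangle)/\sqrt2$ is the stated Bell state, up to a phase. This proves Theorem 3. ∎

### C.4 Observables

The current is a bounded smooth function of $x$, and the states concentrate at the wells. This gives the formula for $\langle J_\alpha\rangle$.

The inequality $E_Cn^2\le H+CU$ and conservation of the energy, which is $O(U)$, give $\langle n^2\rangle=O(1)$. The limiting distribution of $n$ is a mixture of $\chi_0^2$ and $\chi_k^2$, and is therefore even. Together with the bound on the second moment, this implies $\langle n\rangle\to0$.

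## Appendix D. Arbitrary interaction and finite filling

### D.1 Proof of Proposition 4

Choose $s_0$ and $s_1$ real. The link couples $|s_1s_0\rangle$ to $|s_+s_-\rangle$ and $|s_-s_+\rangle$ with amplitudes $-g\mathcal F$ and $-g\bar{\mathcal F}$. For $|s_0s_1\rangle$ the two amplitudes are interchanged. The exchange-even and exchange-odd sectors are thus two-level systems, with couplings of modulus $2g|\mathrm{Re}\,\mathcal F|$ and $2g|\mathrm{Im}\,\mathcal F|$.

The map $\phi_j\mapsto-\phi_{-j}$, combined with complex conjugation, is an antiunitary symmetry of one ring at any flux. It preserves the charge and commutes with $e^{-i\phi_0}$. It multiplies $s_0$ and $s_1$ by signs, and we may choose $s_+$ invariant. Each factor of $\mathcal F$ is then real or purely imaginary, and so is $\mathcal F$.

One sector is therefore stationary, and the transfer amplitude has modulus $\tfrac12[1-\cos(2g|\mathcal F|\tau)]$. The link is a bounded perturbation and the level is isolated. First-order degenerate perturbation theory therefore has error $O(g)$ for bounded $g\tau$. ∎

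### D.2 Proof of Corollary 5

Choose $U/(\rho t)$ so small that the phase model has error below $\varepsilon/2$, and keep it fixed together with $g$ and the fluxes. Write the site occupations as $\rho+n_i$. At fixed $Q$, the Bose–Hubbard interaction equals that of Eq. (1) up to a constant. Each hopping matrix element is that of Eq. (1) multiplied by

$$
\rho^{-1}\sqrt{(\rho+n_i+1)_+(\rho+n_j)_+},
$$

where $(\cdot)_+$ denotes the positive part. This formula extends the Hamiltonian to all integer $n_i$ and leaves the physical Fock space invariant.

The factor differs from one by at most $(|n_i|+|n_j|+1)/\rho$. The difference of the two Hamiltonians, multiplied by $(H+i)^{-1}$, therefore has norm $O(1/\rho)$. So the Hamiltonians converge in the norm-resolvent sense as $\rho\to\infty$, both before and after the quench. The nondegenerate initial ground state converges in norm, and the propagators converge strongly on bounded time intervals. This proves the corollary. ∎
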